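\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{textcomp}

\begin{document}

\title{Lossless State Detection of Single Atoms with a Quarter of a Photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the optimal laser-driven readout of an atomic qubit in an optical cavity. Telling a bright state from a dark state takes half a detected fluorescence photon on average, even with ideal adaptive stopping. By steering the probe toward the less likely state and mixing the fluorescence with a local oscillator, we reach arbitrarily small error with a quarter of a photon. This halves the spontaneous emission at any cooperativity, and no laser-driven protocol with measurement feedback does better. We also find in closed form the largest probability of obtaining both a correct result and an undamaged atom. For a critically coupled cavity with ideal detection, nonclassical light and quantum memories can reduce the emission by at most a further factor of 1.46.
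\end{abstract}

\maketitle

Quantum error correction and quantum networks require the same atom to be measured many times. Each optical measurement makes the atom emit photons into free space, and each such photon can heat it or pump it out of the qubit states. Better mirrors and detectors lower this cost, but the cost also depends on how the atom is interrogated. In this Letter, we determine theoretically how little spontaneous emission a given atom-cavity system permits, and we construct a readout that reaches this minimum.

Bochmann \emph{et al.} used cavity-enhanced fluorescence to read out a $^{87}$Rb atom without losing it, with 99.4\,\% fidelity in 85\,\textmu s \cite{bochmann}. Cavity transmission and reflection serve the same purpose \cite{gehr,grinkemeyer} and have given an error below 10\,\% with fewer than 0.2 scattered photons \cite{volz}. Cavity fluorescence has since been extended to arrays \cite{deist,hu} and has reached 99.985\,\% in 9\,\textmu s \cite{wang}. Scattering is reduced further by switching off the probe once a bright atom has been recognized \cite{gibbons,chow,hu}. In free space, this recently gave a discrimination error of $4.1\times10^{-5}$, while depumping and atom loss remained several times larger \cite{zeng}. The ideal form of this strategy stops at the first click and uses half a detected photon, averaged over the two qubit states. Asoodeh, Lapidoth, and Wang proved that half a photon is the minimum for reliably sending a bit to a direct-detection receiver, whatever the feedback \cite{asoodeh}. Other known limits concern signal-to-noise ratios \cite{hope}, absorbing objects \cite{massar}, or fixed passive devices \cite{nadarloo}.

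Here, we go below half a photon and find the exact limit. Let $n_*$ be the number of free-space photons per detected fluorescence photon, given by Eq.~(\ref{eq:budget}) below. Let $\epsilon\le1/2$ be the readout error and $\bar n$ the mean number of free-space photons, both averaged over the two qubit states. Over all laser-driven protocols with measurement feedback,
\begin{equation}
\inf\bar n=\frac{n_*}{4}\,(1-2\epsilon)^2 .
\label{eq:main}
\end{equation}
Suppose next that each free-space photon damages the atom with probability $q$, for example by optical pumping, and put $\theta=qn_*$. We define the \emph{lossless fidelity} $\mathcal F$ as the average probability that the result is correct and the atom is undamaged. Over all such protocols in which the cavity empties between feedback steps,
\begin{equation}
\sup\mathcal F=\frac{2+\theta}{2+2\theta}
\left[1+\frac{\theta^2}{4(1+\theta)}\right]^{1/\theta}.
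\label{eq:fid}
\end{equation}
The first factor is the value for ideal first-click stopping, where a bright atom clicks before it is damaged with probability $1/(1+\theta)$. The second factor is our gain. For small $\theta$, it lowers the failure probability from $\theta/2$ to $\theta/4$. Both limits bound every level scheme, and both are reached if each qubit state has its own cycling transition. One cycling transition already gives most of the gain.

Our protocol combines two ideas from communication theory. Its detector is Dolinar's receiver \cite{dolinar,cook}. Its signal is centered on the current estimate of the bit, as in feedback codes for the Gaussian channel \cite{turin,polyanskiy}. Adaptive choice of the probed level has also been studied for ions \cite{geller} and nuclear spins \cite{vaartjes}. To our knowledge, the combined readout and the limits derived here are new.

We consider an atom with any number of levels, prepared in a qubit state $x\in\{0,1\}$. Its excited levels, with projector $P_e$, decay into free space at rate $2\gamma$, so the mean number of free-space photons is $n=2\gamma\int\langle P_e\rangle dt$. The atom couples to an initially empty cavity mode $a$ through
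\begin{equation}
H=a^\dagger D+D^\dagger a,\qquad D^\dagger D\le g^2P_e ,
\end{equation}
where $D$ acts on the atom and $\hbar=1$. The cavity field decays at rate $\kappa$. A photon leaving the mode is available to the receiver with probability $\eta$, which includes mirror loss and detector inefficiency. All decay is Markovian.

A \emph{laser-driven protocol} is any finite sequence of rounds. In each round, classical fields drive the atom and the cavity, and the receiver makes an arbitrary quantum measurement on the light from that round. Fields and measurements may depend on all earlier outcomes. Rounds may be arbitrarily short, so continuous feedback is included as a limit. Transmission and reflection measurements are included too, since displacing $a$ turns a cavity drive into an atomic drive plus a known displacement at the receiver. We always work in this displaced frame.

Spontaneous emission limits the light that reaches the receiver. The master equation and the Cauchy-Schwarz inequality give
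\[
\frac{d}{dt}\langle a^\dagger a\rangle\le
-2\kappa\langle a^\dagger a\rangle
+2g\sqrt{\langle a^\dagger a\rangle\langle P_e\rangle},
\]
where the averages include all measurement records. Integrating from an empty cavity and using Cauchy-Schwarz again yields $\kappa^2\int\langle a^\dagger a\rangle dt\le g^2\int\langle P_e\rangle dt$. The mean number of available photons, $m=2\eta\kappa\int\langle a^\dagger a\rangle dt$, therefore obeys
\begin{equation}
m\le \frac{n}{n_*},\qquad n_*=\frac{\kappa\gamma}{\eta g^2}.
\label{eq:budget}
\end{equation}
The same holds if both counts stop at the first damaging emission. Discarding damaged atoms only adds the negative term $-2\gamma q\langle P_ea^\dagger a\rangle$ to the derivative above.

A weakly driven cycling transition with lowering operator $\sigma$ saturates Eq.~(\ref{eq:budget}). Take a drive $\Omega\sigma^\dagger+\Omega^*\sigma$ that is resonant with the cavity and detuned by $\Delta_a$ from the atom. To first order in $\Omega$,
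\[
\langle\sigma\rangle=\frac{-i\Omega}{\gamma+g^2/\kappa+i\Delta_a},
\qquad \langle a\rangle=-\frac{ig}{\kappa}\langle\sigma\rangle .
\]
A round of duration $T$ delivers the amplitude $\alpha=\sqrt{2\eta\kappa T}\langle a\rangle$, to which the receiver adds a local oscillator $\beta$. At fixed $\alpha$ and $\beta$, all event rates are $O(1/T)$, whereas the relaxation time is fixed. Saturation, transients, and correlations between events thus vanish as $T\to\infty$. Clicks and free-space photons become independent Poisson variables with means $|\alpha+\beta|^2$ and $n_*|\alpha|^2$.

Our protocol uses one such transition for each qubit state. The two are driven separately and couple to the same mode with strength $g$. The controller holds a guess for $x$, initially chosen at random, and \emph{reverses the guess at every click}. We measure progress by a dimensionless exposure $E$. In a round of exposure $dE$, the guessed state is driven to radiate $\alpha=-u\sqrt{dE}$ and the other state to radiate $\alpha=v\sqrt{dE}$, with $u+v=1$. The local oscillator is $\beta=(A+u)\sqrt{dE}$. The click rate per unit exposure is then $A^2$ for a correct guess and $(A+1)^2$ for a wrong one. The final guess is the result.

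Let $N_+$ ($N_-$) be the probability that the atom is undamaged and the guess is correct (wrong). As $dE\to0$,
\begin{align}
dN_+/dE&=-(A^2+\theta u^2)N_++(A+1)^2N_-,\nonumber\\
dN_-/dE&=-[(A+1)^2+\theta v^2]N_-+A^2N_+ .
\label{eq:rates}
\end{align}
These equations and their initial values $N_\pm=1/2$ are the same for both $x$, so both qubit states have the same error and the same scattering. Write $N=N_++N_-$, $B=\sqrt{N_+N_-}$, and $p=N_-/N$. We make Dolinar's choice $A=p/(1-2p)$, for which $A/(A+1)=N_-/N_+$. Equations~(\ref{eq:rates}) then give
\begin{align}
dB/dE&=-\tfrac12B\,[1+\theta(u^2+v^2)],\nonumber\\
dN/dE&=-\theta(N_+u^2+N_-v^2).
\label{eq:BN}
\end{align}
To avoid the divergence of $A$ at $p=1/2$, we set $A=0$ during a short initial exposure $\delta$. This brings $p$ below $1/2$, keeps all later rates bounded, and has no effect in the limit $\delta\to0$. The functions $p(E)$, $u(E)$, and $A(E)$ are computed in advance. Only the one-bit guess is updated in real time.

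For $\theta=0$ we choose $u=p$ and $v=1-p$, so that the more likely state is almost dark. Since $N=1$, Eq.~(\ref{eq:BN}) gives $p(1-p)\propto e^{-E}$, and the error falls exponentially. The scattering rate is
\begin{align}
d\bar n/dE&=n_*[(1-p)u^2+pv^2]\nonumber\\
&=n_*\,p(1-p)=-n_*\,d[p(1-p)]/dE .
\label{eq:cost}
\end{align}
Integrating from $p=1/2$ to $p=\epsilon$ yields the value in Eq.~(\ref{eq:main}).

Next, we prove that no laser-driven protocol scatters less. Suppose that, given $x$, the light from one round has vacuum weight $w_x$ and nonvacuum weight $e_x$. Choose purifications $\psi_x$ whose vacuum components are parallel. For any measurement $\{\Pi_j\}$, with outcome probabilities $P_x(j)$,
\begin{align}
\sum_j\sqrt{P_0(j)P_1(j)}&\ge\sum_j|\langle\psi_0|\Pi_j|\psi_1\rangle|
\ge|\langle\psi_0|\psi_1\rangle|\nonumber\\
&\ge\sqrt{w_0w_1}-\sqrt{e_0e_1}.
\label{eq:overlap}
\end{align}
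The states need not be normalized.

Let $N_x$ be the joint probability of $x$ and a given record. Assign to this record the uncertainty $V=N_0N_1/(N_0+N_1)$, and write $e_x=\sin^2\phi_x$ with $0\le\phi_x\le\pi/2$ for the next round. Outcome $j$ replaces $N_x$ by $N_xP_x(j)$. By Cauchy-Schwarz, the new uncertainties satisfy $\sum_jV_j\ge V[\sum_j\sqrt{P_0(j)P_1(j)}]^2$. If $\phi_0+\phi_1\le\pi/2$, Eq.~(\ref{eq:overlap}) bounds the decrease of $V$ by $V\sin^2(\phi_0+\phi_1)$. Otherwise the decrease is at most $V$, and $\sqrt{e_0}+\sqrt{e_1}\ge1$. In both cases,
\begin{equation}
V-\sum_jV_j\le V(\sqrt{e_0}+\sqrt{e_1})^2\le N_0e_0+N_1e_1 .
\label{eq:drop}
\end{equation}
Each $e_x$ is at most the mean photon number of that round. For prior probabilities $\pi_0$ and $\pi_1$, the total uncertainty starts at $\pi_0\pi_1$. By concavity of $p(1-p)$, it ends no higher than $\epsilon_\pi(1-\epsilon_\pi)$, where $\epsilon_\pi$ is the error weighted with these priors. Summing Eq.~(\ref{eq:drop}) over rounds and records and using Eq.~(\ref{eq:budget}) gives
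\begin{equation}
\pi_0n^{(0)}+\pi_1n^{(1)}\ge
n_*[\pi_0\pi_1-\epsilon_\pi(1-\epsilon_\pi)],
\label{eq:priors}
\end{equation}
where $n^{(x)}$ is the scattering for state $x$. Equal priors complete the proof of Eq.~(\ref{eq:main}).

Equation~(\ref{eq:priors}) also shows that refining the established methods cannot give this result. If state 0 remains dark throughout, then $n^{(0)}=0$. Choosing $\pi_1=\sqrt{2\epsilon}$ and using $\epsilon_\pi\le2\epsilon$ gives
\begin{equation}
\bar n\ge n_*\left(\tfrac12-\sqrt{2\epsilon}\right).
\end{equation}
At small error, every such fluorescence, transmission, or reflection scheme scatters at least twice as much as ours, even with a local oscillator. Its bright state scatters at least four times as much.

We now derive Eq.~(\ref{eq:fid}). Put $k=1+\theta$. For $0\le B\le N/2$, define
\begin{align}
y&=\sqrt{1-4B^2/N^2},\qquad r=\sqrt{1+(k^2-1)y^2},\nonumber\\
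U(N,B)&=Nh(r),\quad
\ln h(r)=-\int_r^k\frac{s\,ds}{(s+1)(s+k)} .
\end{align}
Partial fractions give
\[
U(1,\tfrac12)=h(1)=
\left[\left(\tfrac{k+1}{2}\right)^{k+1}k^{-k}\right]^{1/\theta},
\]
which is the right-hand side of Eq.~(\ref{eq:fid}). We will show that $U$ is the best success probability still within reach. Its derivatives are
\begin{equation}
\partial_NU=\frac{(k+1)h}{r+1},\qquad
\partial_BU=-\frac{\theta\,\partial_NU}{\lambda(N/B)},
\label{eq:dU}
\end{equation}
where $\lambda(z)=[kz+\sqrt{k^2z^2-4(k^2-1)}]/4$ increases with $z\ge2$, and $\lambda(N/B)=(k+r)N/(4B)$. This function is the largest eigenvalue of a quadratic form in $(\sqrt{\mu_0},\sqrt{\mu_1})$:
\begin{equation}
\frac k2\Big(\tau\mu_0+\frac{\mu_1}{\tau}\Big)+\sqrt{\mu_0\mu_1}
\le\lambda\Big(\tau+\frac1\tau\Big)(\mu_0+\mu_1)
\label{eq:form}
\end{equation}
for all $\tau>0$ and $\mu_0,\mu_1\ge0$.

Two properties of $U$ are needed. First, $-\partial_BU$ equals $4(k^2-1)B/N$ times $h/[(r+1)(r+k)]$. The latter factor has logarithmic derivative $-(r+k+1)/[(r+1)(r+k)]$ with respect to $r$, and $r$ decreases with $B$. Thus $U$ is decreasing and concave in $B$. Being homogeneous of degree one, it is jointly concave and hence superadditive. Second, $r\ge(k-1)y$ implies
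\[
\frac{d\ln h}{dy}=\frac{(k^2-1)y}{(r+1)(r+k)}\le\frac1{1+y}.
\]
Since $h=1$ at $y=1$, it follows that $N(1+y)/2\le U\le N$.

For the upper bound, let $N_x$ be the joint probability of $x$, a given record, and an undamaged atom. Set $N=N_0+N_1$ and $B=\sqrt{N_0N_1}$. Stopping at this record contributes at most $\max(N_0,N_1)=N(1+y)/2\le U$ to $\mathcal F$. It therefore suffices to show that no round increases the sum of $U$ over records.

Let $\theta\mu_x$ be the part of $N_x$ that is damaged in the next round. The round starts with an empty cavity, so Eq.~(\ref{eq:budget}) applies to it. The undamaged part then has nonvacuum weight at most $\mu_x$ and vacuum weight at least $N_x-k\mu_x$. With $\mu=\mu_0+\mu_1$, consider the path
\begin{align*}
N(t)&=N-t\theta\mu,\\
B(t)&=\sqrt{(N_0-tk\mu_0)(N_1-tk\mu_1)}-t\sqrt{\mu_0\mu_1},
\end{align*}
followed from $t=0$ until $t=1$ or until $B(t)=0$, whichever comes first. Along it, $-dB/dt$ is the left-hand side of Eq.~(\ref{eq:form}) with $\tau^2=(N_1-tk\mu_1)/(N_0-tk\mu_0)$. Moreover,
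\[
\tau+\frac1\tau=\frac{N-tk\mu}{B(t)+t\sqrt{\mu_0\mu_1}}
\le\frac{N(t)}{B(t)} .
\]
Hence $-dB/dt\le\mu\,\lambda(N(t)/B(t))$, and Eq.~(\ref{eq:dU}) gives $dU/dt\le0$.

The outcomes $j$ of the round have total weight $\sum_jN^{(j)}=N(1)$. If the path reaches $t=1$, Eq.~(\ref{eq:overlap}) gives $\sum_jB^{(j)}\ge B(1)$. Superadditivity and monotonicity then yield
\[
\sum_jU(N^{(j)},B^{(j)})\le U(N(1),B(1))\le U(N,B).
\]
If the path ends earlier, at $t_0$, the sum is at most $N(1)\le N(t_0)=U(N(t_0),0)\le U(N,B)$. This proves $\mathcal F\le U(1,\frac12)$.

Our protocol reaches this bound with the choice
\begin{equation}
u=\frac{2p}{k+r-2\theta p},\qquad v=1-u,
\label{eq:u}
\end{equation}
where $r$ is evaluated at $y=1-2p$. To see this, set $\mu_0=N_+u^2$, $\mu_1=N_-v^2$, and $\tau^2=N_-/N_+$. Since $u+v=1$, the rate $-dB/dE$ in Eq.~(\ref{eq:BN}) is the left-hand side of Eq.~(\ref{eq:form}), with $\tau+1/\tau=N/B$. Equation~(\ref{eq:u}) is the condition for equality there, $\sqrt{\mu_1/\mu_0}=2\lambda-k\tau$. Thus $dB/dE=-\lambda\mu$ and $dN/dE=-\theta\mu$, so $U$ is conserved. Because $\lambda\ge(k+1)/2>\theta B/N$, the ratio $B/N$ decreases and $p$ stays below $1/2$. By Eq.~(\ref{eq:BN}), $B$ tends to zero, so $N_+$ tends to $U$. Letting $\delta\to0$ completes the proof of Eq.~(\ref{eq:fid}).

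The usual hyperfine qubit of $^{87}$Rb has only one cycling transition. In that case we keep the guessed state in the dark level and exchange the two levels by a $\pi$ pulse at each click. This is the protocol with $u=0$ and $v=1$. For $\theta=0$, the scattering rate is $n_*p$ and $dE=-(1-2p)\,dp/[p(1-p)]$. Vanishing error then costs
\begin{equation}
\bar n=n_*\int_0^{1/2}\frac{1-2p}{1-p}\,dp=(1-\ln2)\,n_* ,
\end{equation}
or $0.307\,n_*$. With damage, Eq.~(\ref{eq:BN}) gives $d\ln N/dE=-\theta p$ and $d\ln[p(1-p)]/dE=-(k-2\theta p)$. In terms of $y=1-2p$,
\begin{equation}
-\ln\mathcal F=\int_0^1\frac{\theta y\,dy}{(1+y)(1+\theta y)}
=\frac{\ln(1+\theta)-\theta\ln2}{1-\theta}.
\end{equation}
Table~\ref{tab} evaluates these results for two existing cavities.

\begin{table}[b]
\caption{\label{tab}
Calculated scattering $\bar n$ at small error, and lossless fidelity $\mathcal F$ for $q=1$, which is the probability of a correct result without any free-space photon. All rows assume ideal cycling transitions and no background. For Ref.~\cite{bochmann}, $(g,\kappa,\gamma)/2\pi=(3,2.8,3)$\,MHz and $\eta=0.36$ give $n_*=2.59$. For Ref.~\cite{wang}, $g^2/(2\kappa\gamma)=4.73$ and $\eta=0.26$ give $n_*=0.407$.}
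\begin{ruledtabular}
\begin{tabular}{lcccc}
 &\multicolumn{2}{c}{Cavity of \cite{bochmann}}
 &\multicolumn{2}{c}{Cavity of \cite{wang}}\\
Protocol & $\bar n$ & $\mathcal F$ & $\bar n$ & $\mathcal F$\\
\hline
Fixed probe, 8 bright counts & 10.4 & 0.50 & 1.63 & 0.52\\
Stop at first click & 1.30 & 0.64 & 0.20 & 0.86\\
Steered, one transition & 0.80 & 0.72 & 0.12 & 0.90\\
Steered, two transitions & 0.65 & 0.74 & 0.10 & 0.92
\end{tabular}
\end{ruledtabular}
\end{table}

We next examine imperfections of the two-transition protocol at $\theta=0$. A known atomic detuning changes the required drive amplitude and phase, but not $n_*$. Suppose that background clicks arrive at a rate $b$ per unit exposure. Suppose also that the fluorescence contains an additional Poissonian component, $\zeta$ times as intense as the coherent one, which does not interfere with the local oscillator. We keep the schedule unchanged and write the actual error as $p+\xi$. Adding $b+\zeta u^2$ and $b+\zeta v^2$ to the two click rates in Eq.~(\ref{eq:rates}) gives
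\[
d\xi/dE=-\Gamma\xi+(1-2p)[\,b-\zeta p(1-p)\,],
\]
with $\Gamma=A^2+(A+1)^2+\zeta(u^2+v^2)+2b\ge1$. Since $\xi(0)=0$, we have $\xi\le b$ throughout. The scattering rate becomes $(1+\zeta)n_*[p(1-p)+(1-2p)\xi]$, so
\begin{equation}
\epsilon\le p+b,\qquad
\bar n\le(1+\zeta)\,n_*\left(\frac{1+\delta}{4}+bE\right),
\label{eq:robust}
\end{equation}
where $p(1-p)\le e^{\delta-E}/4$. Background errors do not accumulate, because a wrong guess is probed strongly and is soon reversed.

As an example, take the count rates of Ref.~\cite{bochmann}: $E=8$ in 85\,\textmu s and a background of 50\,s$^{-1}$, so that $b=5.3\times10^{-4}$. With $\delta=0.1$ and $\zeta=0$, Eq.~(\ref{eq:robust}) gives an error below $6.3\times10^{-4}$ and fewer than 0.73 free-space photons for either state. In that experiment, background alone caused an error of $4\times10^{-3}$, and eight counts correspond in our model to 21 free-space photons. Our values follow from the rate equations. They leave out feedback latency, phase drift, saturation, optical pumping, and preparation errors.

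Finally, we compare laser driving with fully quantum strategies. Interaction-free measurement can avoid scattering altogether if the optics are lossless \cite{kwiat}, so a general bound must involve the intrinsic loss rate $\kappa_0$ of the cavity field. The smallest possible $n_*$ is $n_c=4\kappa_0\gamma/g^2$, reached at critical coupling with an ideal detector ($\kappa=2\kappa_0$, $\eta=1/2$). The same combination of rates limits single-photon sources \cite{goto}. We now allow an apparatus, consisting of the cavity mode and any ancillas, to undergo arbitrary instantaneous quantum operations. Between them, it evolves under $H$ and the loss $L=\sqrt{2\kappa_0}\,a$. Its initial state is independent of $x$, and its classical records may control the atom. We claim that every such strategy obeys
\begin{equation}
\bar n\ge n_c\left[\sqrt{2(1-\epsilon)}-1\right]^2 .
\label{eq:universal}
\end{equation}
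We take the apparatus to have an arbitrary finite dimension, which does not enter the bound.

Fix $x$. Let $M(t)\ge0$ be the apparatus operator whose expectation is the probability of eventually reporting $x$ if the atom is absent from time $t$ onward. We store the result in a register, so that the final $M$ is a projector. For a constant $c\ge0$, put $Q=1+cM$ and $R=Q^{-1}$. Between operations, $\dot Q=-\mathcal LQ$, where $\mathcal LQ=L^\dagger QL-\frac12\{L^\dagger L,Q\}$. Direct expansion with $K=[L,R]$ gives
\[
\dot R+\mathcal LR=R(\mathcal LQ)R+\mathcal LR
=K^\dagger QK\ge K^\dagger K .
\]
With $S=D/\sqrt{2\kappa_0}$, the atom contributes $i[H,R]=i(S^\dagger K-K^\dagger S)$. In the true evolution for state $x$, therefore,
\[
\frac{d\langle R\rangle}{dt}\ge
\langle(K-iS)^\dagger(K-iS)-S^\dagger S\rangle
\ge-\frac{g^2\langle P_e\rangle}{2\kappa_0}.
\]
Atomic decay and classically controlled atomic operations leave the reduced state of the apparatus unchanged. Operations on the apparatus cannot lower $\langle R\rangle$, because $\Lambda(Q^{-1})\ge\Lambda(Q)^{-1}$ for every positive unital map $\Lambda$ and every $Q>0$ \cite{choi}. Initially, Jensen's inequality gives $\langle R\rangle\ge1/(1+cs_x)$, where $s_x=\langle M(0)\rangle$ and $s_0+s_1=1$. At the end, $\langle R\rangle=(1+c\epsilon_x)/(1+c)$, where $\epsilon_x$ is the error for state $x$. Integrating, averaging over $x$, and using convexity once more gives
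\[
\frac{\bar n}{n_c}\ge\frac1{1+c/2}-\frac{1+c\epsilon}{1+c}.
\]
With $w=\sqrt{2(1-\epsilon)}$ and $c=2(w-1)/(2-w)$, the right-hand side equals $(w-1)^2$. This proves Eq.~(\ref{eq:universal}). At $n_*=n_c$, our protocol scatters $n_c(w^2-1)^2/4$ photons, which exceeds the bound by the factor $(w+1)^2/4<1.46$. We have not determined where in this interval the fully quantum optimum lies.

Steering the probe thus halves the least spontaneous emission available to bright-versus-dark detection, and it is exactly optimal among laser-driven protocols with measurement feedback. It requires a phase-stable local oscillator and a fast one-bit controller, but neither strong coupling nor nonclassical light. An experimental test remains to be done, and it must also control the recoil from photons scattered into the cavity mode, which we have not counted as damage. Since the atom and cavity enter only through $n_*$ and $q$, the results carry over to ions, molecules, and solid-state emitters described by the same model. They should be most useful where scattering, more than detector noise, limits how often a qubit can be reused.

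\end{document}
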